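\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Parameter Rigid Flows]{The Entropy, the Growth and the First Betti
Number of Parameter Rigid Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A conjecture of Katok asserts that every parameter rigid flow on a closed
$n$-manifold $M$ is smoothly conjugate to a Kronecker flow with badly
approximable slope. We prove it when $b_1(M)\geq n-1$, when $M$ is orientable
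and $b_1(M)\geq n-2$, and for all 3-manifolds, orientable or not. On an
arbitrary manifold we show that a parameter rigid flow has polynomial orbit
complexity, hence zero entropy and zero Lyapunov exponents, and that it
satisfies the conjecture unless its derivative grows at least like a positive
power of time.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds, maps and tensors below are smooth. The letter $M$ stands for a
closed connected manifold of dimension $n$, not necessarily orientable, and
$\varphi^t$ for the flow of a nonsingular vector field $X$ on $M$.

\begin{definition} \label{def1}
We say that $\varphi^t$ is {\em parameter rigid} (or {\em cohomology free}) if
every function on $M$ is of the form $Xg+c$, with $g$ a function and $c$ a
constant.
\end{definition}

The Kronecker flow $z\mapsto z+t\alpha$ on $\T^n=\R^n/\Z^n$ has this property
exactly when its slope $\alpha$ is {\em badly approximable} (Diophantine), that
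is, when $|k\cdot\alpha|\geq c|k|^{-r}$ for some $c,r>0$ and all nonzero
$k\in\Z^n$. Katok \cite{K} conjectured that there are no other parameter rigid
flows, up to smooth conjugacy. An equivalent conjecture had been made by
Greenfield and Wallach \cite{GW}; see \cite{Fo}.

The conjecture was proved for surfaces in \cite{GW}, and for orientable
3-manifolds by Forni \cite{Fo}, Kocsard \cite{Ko} and Matsumoto \cite{M}, using
the theorem of Taubes \cite{T}. The nonorientable case is left open in
\cite{M}. In higher dimensions, F.\ and J.\ Rodriguez Hertz \cite{RR} showed
that a parameter rigid flow fibers over a Kronecker flow on a torus of
dimension $b_1(M)$, which settles the case $b_1(M)=n$. Flaminio, Forni and F.\
Rodriguez Hertz \cite{FFR} settled the cases of homogeneous flows and of
partially hyperbolic flows. Our main theorem is the following.

\begin{theorem} \label{t1}
A parameter rigid flow on $M$ is smoothly conjugate to a Kronecker flow on
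$\T^n$ with badly approximable slope under any one of these assumptions:
\begin{enumerate}
\item[(a)] $b_1(M)\geq n-1$;
\item[(b)] $M$ is orientable and $b_1(M)\geq n-2$;
\item[(c)] $n\leq3$.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{c1}
Katok's conjecture holds on every closed orientable 4-manifold whose rational
homology is not that of $S^1\times S^3$. It also holds for all flows,
homogeneous or not, on compact nilmanifolds.
\end{corollary}

The next two theorems need no assumption on $M$. Fix a Riemannian metric. Let
$N(T,\varepsilon)$ be the largest cardinality of a set in which any two points
have orbits at distance at least $\varepsilon$ at some time in $[0,T]$, and put
$$
\Gamma(T)=\max\{\|D_x\varphi^t\| : x\in M,\ |t|\leq T\}.
$$

\begin{theorem} \label{t2}
For a parameter rigid flow there are constants $C$ and $K$ such that
$$
N(T,\varepsilon)\leq C(T/\varepsilon)^K\qquad(T\geq1,\ 0<\varepsilon\leq1).
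$$
The topological entropy and all the Lyapunov exponents are zero, and
$\log\Gamma(T)=o(T)$.
\end{theorem}

\begin{theorem} \label{t3}
If a parameter rigid flow is not smoothly conjugate to a Kronecker flow with
badly approximable slope, then there are $c,\delta>0$ such that
$\Gamma(T)\geq cT^\delta$ for all $T\geq1$.
\end{theorem}

Whether the Lyapunov exponents must vanish is recorded as an open question by
Karaliolios \cite{Ka}, who credits the remark to Flaminio. Theorem \ref{t2}
answers it, and is also used in the proof of Theorem \ref{t1}. It is shown in
\cite{Ka} that constructions of Anosov--Katok type, subject to certain
quantitative assumptions, give no counterexample. Theorem \ref{t3} is in the
same spirit, but it involves no approximation scheme: the conjecture holds as
soon as $\log\Gamma(T)/\log T$ tends to $0$ along one sequence $T\to\infty$.

We do not prove the full conjecture. Theorems \ref{t2} and \ref{t3} leave room
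for a counterexample of parabolic type, and in dimension four the orientable
case $b_1(M)=1$ remains open. Nor have we been able to remove orientability
from (b). That would follow if parameter rigidity passed to the orientable
double cover, a difficulty pointed out in \cite{M} which our proofs of (a) and
(c) only bypass.

\section{General properties of parameter rigid flows}

From now on $\varphi^t$ is parameter rigid. The facts listed in this section
are known (\cite{K}, \cite{RR}, \cite{Fo}, \cite{M}). We recall their proofs,
since they are usually stated for orientable manifolds. Functions may be
complex valued, and $\|\cdot\|_k$ denotes the $C^k$-norm. We write $b=b_1(M)$
and $m=n-b$.

\medskip
\noindent
(1) {\em The flow preserves a smooth positive density $\mu$ of total mass $1$.
It is uniquely ergodic and minimal, and the constant in $f=Xg+c$ is
$c=\mu(f)$.}

\smallskip
Take any positive density $\mu_0$ and write $\Div_{\mu_0}X=Xg+c$. The
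divergence of $X$ with respect to $e^{-g}\mu_0$ is the constant $c$, and
integration shows that it is $0$. Every invariant probability measure assigns
the value $c$ to $Xg+c$, so there is only one. It has full support, whence the
minimality.

\medskip
\noindent
(2) {\em There are an integer $r\geq1$ and a constant $C$ such that every $f$
can be written as}
$$
f=Xg+\mu(f),\qquad \mu(g)=0,\qquad \|g\|_1\leq C\|f\|_r .
$$

\smallskip
By (1), $X$ is a continuous bijection of the Fr\'echet space of functions with
zero mean. The open mapping theorem applies.

\medskip
\noindent
(3) {\em There are a fiber bundle $p:M\to\T^b$ with connected fibers and a
badly approximable vector $\alpha\in\R^b$ such that
$p\circ\varphi^t=p+t\alpha$. The map $p^*:H^1(\T^b;\Z)\to H^1(M;\Z)$ is an
isomorphism, and $p_*\mu$ is the Lebesgue measure.}

\smallskip
Let $\theta_1,\dots,\theta_b$ be closed forms representing a basis of
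$H^1(M;\Z)$. After adding exact forms we may assume that
$\theta_i(X)=\alpha_i$ is constant, so that $\theta_i$ is invariant. A
nontrivial linear combination of the $\theta_i$ is invariant and not
identically zero, so by minimality it vanishes nowhere. Integrating the
$\theta_i$ therefore gives a submersion $p$. It is onto on fundamental groups,
so its fibers are connected. The functions
$$
e_k=\exp(2\pi i\,k\cdot p)\qquad(k\in\Z^b)
$$
satisfy $Xe_k=2\pi i(k\cdot\alpha)e_k$. For $k\neq0$ they are not constant,
and hence $k\cdot\alpha\neq0$ and $\mu(e_k)=0$. Finally (2) gives
$|k\cdot\alpha|^{-1}\leq C|k|^r$.

\smallskip
If $m=0$, then $p$ is the conjugacy predicted by Katok. In general put
$F_z=p^{-1}(z)$ and $F=F_0$. By (3) we have $\mu=\int\mu_z\,dz$ for a smooth
family of probability densities $\mu_z$ on $F_z$, and $\varphi^t$ sends $\mu_z$
to $\mu_{z+t\alpha}$. Let $\mathcal E$ be the space of functions $f$ with
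$\mu_z(f)=0$ for all $z$.

\medskip
\noindent
(4) {\em $X$ maps $\mathcal E$ bijectively onto itself.}

\smallskip
We have $\mu_z(Xg)=\partial_\alpha(\mu_z(g))$. Thus
$X\mathcal E\subset\mathcal E$. Conversely, if $Xg\in\mathcal E$ and
$\mu(g)=0$, then $\mu_z(g)$ is independent of $z$, hence zero.

\section{The entropy and the growth}

In this section we prove Theorems \ref{t2} and \ref{t3}. Both are trivial for
$n=1$, so let $n\geq2$. We put $\tau=n+r$. The letters $c$ and $C$ denote
positive constants, which may change from line to line.

For $x\in M$ and small $\rho>0$, fix a function $\psi=\psi_{x,\rho}$ with
values in $[0,1]$, supported in the ball of radius $\rho$ about $x$, equal to
$1$ on the ball of radius $\rho/2$, and with $\|\psi\|_r\leq C\rho^{-r}$. By (2)
we have
\begin{equation} \label{e1}
\psi=Xg+\mu(\psi),\qquad \mu(g)=0,\qquad \|g\|_1\leq C\rho^{-r},
\qquad \mu(\psi)\geq c\rho^n.
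\end{equation}

\begin{lemma} \label{l1}
For all $x\in M$ and $t\neq0$ we have
$\dist(\varphi^tx,x)\geq c\min\{|t|,|t|^{-\tau}\}$.
\end{lemma}

\begin{proof}
For $|t|\leq1$ this follows from compactness, because the flow has neither
fixed points nor periodic orbits. By symmetry it remains to treat $t\geq1$. The
$\rho$-neighborhood of the arc $\varphi^{[0,t]}x$ has measure at most
$Ct\rho^{n-1}\leq Ct\rho$. So for $\rho=c_0/t$, with $c_0$ a small constant,
there is a point $y$ outside it. The function $\psi=\psi_{y,\rho}$ vanishes on
the arc. Integrating \eqref{e1} along the arc, we get
$$
c\rho^n\leq t\mu(\psi)=g(x)-g(\varphi^tx)\leq C\rho^{-r}\dist(\varphi^tx,x).
\qedhere
$$
\end{proof}

The next lemma says that a long piece of orbit is determined, with a polynomial
loss, by its two endpoints.

\begin{lemma} \label{l2}
There are $c_1>0$ and $C$ with the following property. Let $T\geq1$ and
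$0<\rho\leq c_1T^{-\tau}$. If $\dist(x,y)$ and $\dist(\varphi^Tx,\varphi^Ty)$
are both at most $c_1\rho^{r+1}$, then
$$
\dist(\varphi^sx,\varphi^sy)\leq CT\rho\qquad(0\leq s\leq T).
$$
\end{lemma}

\begin{proof}
The constants $c$ and $C$ in this proof do not depend on $c_1$. Let
$s\in[0,T]$ and $\psi=\psi_{\varphi^sx,\rho}$. Since $X$ is bounded, we have
$\int_0^T\psi(\varphi^tx)\,dt\geq c\rho$. On the other hand \eqref{e1} gives
$$
\Big|\int_0^T\big(\psi(\varphi^tx)-\psi(\varphi^ty)\big)dt\Big|
\leq|g(\varphi^Tx)-g(\varphi^Ty)|+|g(x)-g(y)|\leq Cc_1\rho .
$$
If $c_1$ is small, it follows that $\psi$ does not vanish identically on
$\varphi^{[0,T]}y$. So we can choose $\sigma(s)\in[0,T]$ with
$$
\dist(\varphi^{\sigma(s)}y,\varphi^sx)\leq\rho,
$$
and we may take $\sigma(0)=0$.

Let $s\leq s'\leq s+1$ be two points of $[0,T]$, and put
$t=\sigma(s')-\sigma(s)-(s'-s)$. Then $|t|\leq2T$. The points
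$y'=\varphi^{\sigma(s)+s'-s}y$ and $\varphi^ty'=\varphi^{\sigma(s')}y$ both lie
within $C\rho$ of $\varphi^{s'}x$. By Lemma \ref{l1}, either $|t|\leq C\rho$ or
$|t|^{-\tau}\leq C\rho$. For small $c_1$ the second alternative is impossible,
since then $C\rho<(2T)^{-\tau}$. Adding at most $T+1$ estimates of the first
kind, we obtain $|\sigma(s)-s|\leq CT\rho$ for all $s$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $\rho=c_2\varepsilon T^{-\tau}$, where $c_2\leq c_1$ is so small that the
bound in Lemma \ref{l2} is less than $\varepsilon$. Partition $M$ into at most
$C\eta^{-n}$ sets of diameter at most $\eta=c_1\rho^{r+1}$. Two orbits which
start in the same set, and are in the same set at time $T$, stay closer than
$\varepsilon$ in between. Therefore
$$
N(T,\varepsilon)\leq C\eta^{-2n}\leq C(T^\tau/\varepsilon)^{2n(r+1)} .
$$

In particular the topological entropy vanishes, and so does the entropy of
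$\mu$. By Pesin's formula \cite{P}, the entropy of a smooth invariant measure
is the integral of the sum of the positive Lyapunov exponents. Thus no exponent
is positive, and as their sum is zero they all vanish.

The last assertion follows by a standard argument (cf.\ \cite{Fur}). Put
$a_t(x)=\log\|D_x\varphi^t\|$. The subadditive ergodic theorem gives
$\mu(a_s)/s\to0$. Cutting $[0,t]$ at $u,u+s,u+2s,\dots$ and averaging over
$u\in[0,s]$, we find
$$
a_t(x)\leq\frac1s\int_0^ta_s(\varphi^ux)\,du+C_s ,
$$
with $C_s$ independent of $t$ and $x$. By unique ergodicity,
$\limsup_{t\to\infty}t^{-1}\max a_t\leq\mu(a_s)/s$ for every $s>0$. Negative
times are treated by replacing $X$ with $-X$.
\end{proof}

For Theorem \ref{t3} we need a quantitative form of the fact that invariant
functions are constant.

\begin{lemma} \label{l3}
Let $\gamma=1/(\tau+1)$. For all large $T$, every function $w$ and every
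constant $a$ satisfy
$$
\|w-\mu(w)\|_0\leq CT^{-\gamma}\big(\|dw\|_0+T\|Xw-a\|_0\big).
$$
\end{lemma}

\begin{proof}
Let $\rho=T^{-\gamma}$ and $\psi=\psi_{x,\rho}$. The mean
$\mu(w\psi)/\mu(\psi)$ differs from $w(x)$ by at most $\rho\|dw\|_0$. By
\eqref{e1}, its difference from $\mu(w)$ is
$$
\frac{\mu(wXg)}{\mu(\psi)}=-\frac{\mu(g(Xw-a))}{\mu(\psi)},
$$
which has modulus at most $C\rho^{-\tau}\|Xw-a\|_0$. Finally
$\rho^{-\tau}=T^{1-\gamma}$.
\end{proof}

If the flow is not conjugate to a Kronecker flow with badly approximable slope,
then $m\geq1$. Hence Theorem \ref{t3} is a consequence of the following more
precise statement.

\begin{proposition} \label{p1}
Let $\delta=\gamma/(n+2)$, and let $f$ be a real function which is not constant
on some fiber of $p$. Then there is $c>0$ such that for all large $T$,
$$
\max_{0\leq t\leq T}\|d(f\circ\varphi^t)\|_0\geq cT^\delta .
$$
\end{proposition}

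\begin{proof}
Here the constants may depend on $f$. Subtracting from $f$ its means over the
fibers changes the left hand side by a bounded amount. So we may assume that
$f\in\mathcal E$ and $\mu(f^2)=1$. Write $f_t=f\circ\varphi^t$, and let
$$
\Lambda=1+\max_{0\leq t\leq T}\|df_t\|_0,\qquad
u_\lambda=\frac1T\int_0^Te^{-i\lambda t}f_t\,dt\quad(\lambda\in\R).
$$

We first show, as in the proof of Wiener's lemma, that some $u_\lambda$ is not
too small. Consider
$$
Q(x,y)=\frac1T\int_0^Tf_t(x)f_t(y)\,dt .
$$
By unique ergodicity $Q(x,x)\geq3/4$ for all $x$ once $T$ is large. Then
$Q(x,y)\geq1/2$ whenever $\dist(x,y)\leq c/\Lambda$. Let $\nu$ be the spectral
measure of $f$, that is, the probability measure on $\R$ with
$\mu(f_tf_s)=\int e^{i\lambda(t-s)}d\nu(\lambda)$. We have
$$
\int\mu(|u_\lambda|^2)\,d\nu(\lambda)
=\frac1{T^2}\int_0^T\!\!\int_0^T\mu(f_tf_s)^2\,dt\,ds
=\iint Q^2\,d\mu\,d\mu\geq c\Lambda^{-n}.
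$$
Choose $\lambda$ with $\mu(|u_\lambda|^2)\geq c\Lambda^{-n}$, and let $u$ be
$u_\lambda$ divided by its $L^2$-norm. Note that
$Xu_\lambda-i\lambda u_\lambda=(e^{-i\lambda T}f_T-f)/T$. With
$A=\Lambda^{1+n/2}$ we therefore have
\begin{equation} \label{e2}
u\in\mathcal E,\qquad \mu(|u|^2)=1,\qquad \|u\|_1\leq CA,\qquad
\|Xu-i\lambda u\|_0\leq CA/T .
\end{equation}

Suppose that $A^2T^{-\gamma}\leq\varepsilon_0$, for a small constant
$\varepsilon_0$ independent of $T$. Since
$X|u|^2=2\operatorname{Re}\big(\bar u(Xu-i\lambda u)\big)$, Lemma \ref{l3}
shows that $|u|^2$ differs from $1$ by at most $CA^2T^{-\gamma}$. Thus
$|u|\geq1/2$ everywhere. The closed form $\operatorname{Im}(du/u)/2\pi$ has
integral periods and is bounded by $CA$. Its class is therefore
$\sum k_i[\theta_i]$, with $k\in\Z^b$ and $|k|\leq CA$. This means that
$$
u=e_k\,e^h
$$
for some function $h$. By \eqref{e2} we have $\|dh\|_0\leq CA$ and
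$\|Xh-a\|_0\leq CA/T$, where $a=i\lambda-2\pi i\,k\cdot\alpha$. A second
application of Lemma \ref{l3} gives $\|h-\mu(h)\|_0\leq CAT^{-\gamma}\leq1$. So
$e^{h-\mu(h)}$ has positive real part, and $\mu(u\bar e_k)=\mu(e^h)\neq0$. This
is absurd, because $u\in\mathcal E$ and $e_k$ is constant on the fibers.

We conclude that $\Lambda^{n+2}=A^2>\varepsilon_0T^\gamma$ for all large $T$.
\end{proof}

\section{The monodromy of the fibration}

Let $\mathcal H$ be the flat vector bundle over $\T^b$ with fibers
$H_1(F_z;\R)$, let $\nabla$ be its connection, and let $R$ be its monodromy,
a representation of $\Z^b$ on $H_1(F;\R)$. The commuting operators $R(k)$ are
triangular in a suitable complex basis. Their diagonal entries are characters
$\zeta_1,\dots,\zeta_l:\Z^b\to{\mathbb C}^*$, where $l=b_1(F)$.

The obstruction in the first lemma is the one which prevents Heisenberg
nilflows from being parameter rigid (\cite{GW}, \cite{FF}). It is used in
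dimension three in \cite{Fo}.

\begin{lemma} \label{l4}
The map $p^*:H^2(\T^b;\R)\to H^2(M;\R)$ is injective, and none of the
characters $\zeta_j$ is trivial.
\end{lemma}

\begin{proof}
The kernel of $p^*$ is defined over $\Q$. If it is not zero, there is a nonzero
class in $H^2(\T^b;\Z)$ whose pullback vanishes in $H^2(M;\Z)$. Represent it by
a constant 2-form $\beta$ with integer coefficients. Let $L$ be the Hermitian
line bundle over $\T^b$ with this Chern class, equipped with a unitary
connection $D$ of curvature $-2\pi i\beta$.

The bundle $p^*L$ has a section $s$ of unit length, and $D_Xs=ifs$ for a real
function $f=Xg+a$. Replacing $s$ by $e^{-ig}s$, we may assume that $D_Xs=ias$.
For a section $\xi$ of $L$, define a function $J\xi$ on $M$ by
$p^*\xi=(J\xi)s$. Then $J$ preserves the $L^2$-norms, and
$$
XJ=JA,\qquad\text{where}\quad A=D_\alpha-ia .
$$
Since $k\cdot\alpha\neq0$ for all nonzero $k\in\Z^b$, there is $v\in\R^b$ with
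$\beta(\alpha,v)\neq0$. Put $B=D_v$. Then $[B,A]=i\kappa$ for a real number
$\kappa\neq0$. The operators $A$ and $B$ generate unitary groups which preserve
the smooth sections, and
\begin{equation} \label{e3}
Be^{tA}-e^{tA}B=i\kappa t\,e^{tA},\qquad
e^{-\sigma B}e^{tA}e^{\sigma B}=e^{-i\kappa\sigma t}e^{tA}.
\end{equation}

For smooth sections $\xi$ and $\eta$, the first identity gives
$$
i\kappa t\langle e^{tA}\xi,\eta\rangle
=-\langle e^{tA}\xi,B\eta\rangle-\langle e^{tA}B\xi,\eta\rangle .
$$
Using this twice, we see that $q_\xi(t)=\langle e^{tA}\xi,\xi\rangle$ is
$O(t^{-2})$. Hence $q_\xi$ is integrable, and
$$
\int_\R q_\xi(t)\,dt
=\lim_{T\to\infty}\frac1T\Big\|\int_0^T(J\xi)\circ\varphi^t\,dt\Big\|_{L^2}^2 .
$$
By parameter rigidity, the integral inside the norm is $T\mu(J\xi)+O(1)$. As
the limit is finite, we must have $\mu(J\xi)=0$, and then the limit is zero.
Apply this to $e^{\sigma B}\xi$ in place of $\xi$. The second identity in
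\eqref{e3} shows that the Fourier transform of $q_\xi$ vanishes identically.
For $\xi\neq0$ this contradicts $q_\xi(0)=\|\xi\|_{L^2}^2$. So $p^*$ is
injective.

Now consider the exact sequence of the fibration, with real coefficients:
$$
0\to H^1(\T^b)\to H^1(M)\to H^1(F)^{\Z^b}\to H^2(\T^b)\to H^2(M).
$$
The map $H^1(\T^b)\to H^1(M)$ is onto by (3), and the last map is injective.
Thus $H^1(F)$ has no nonzero invariant vector. If some $\zeta_j$ were trivial,
the dual of $R$ would have such a vector.
\end{proof}

\begin{lemma} \label{l5}
The characters $\zeta_j$ have finite order, and $\nabla_\alpha$ is a bijection
of the space of smooth sections of $\mathcal H$.
\end{lemma}

\begin{proof}
The map $\varphi^t:F\to F_{t\alpha}$ induces on homology the parallel transport
of $\mathcal H$ along the segment from $0$ to $t\alpha$. For a continuous norm
on $\mathcal H$, the class of a loop in a fiber is bounded by a constant times
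the length of the loop. Choose $k(t)\in\Z^b$ at bounded distance from
$t\alpha$. Theorem \ref{t2} gives
$$
\|R(k(t))\|\leq C\,\Gamma(|t|)=e^{o(|t|)}\qquad(t\to\pm\infty).
$$
Let $\ell:\R^b\to\R^l$ be the linear map which extends
$(\log|\zeta_1|,\dots,\log|\zeta_l|)$. The estimate above, for both signs of
$t$, shows that $\ell(\alpha)=0$.

The characteristic polynomial of $R(k)$ has integer coefficients, and only
finitely many monic integer polynomials of degree $l$ have all their roots in a
given disc. Hence $\ell(\Z^b)$ is discrete. The continuous homomorphism
$\T^b\to\R^l/\ell(\Z^b)$ induced by $\ell$ vanishes on the dense line
$\R\alpha$, so it is zero. Thus $\ell(\R^b)$ is discrete, that is, $\ell=0$.
All the eigenvalues of the $R(k)$ have modulus one, and by Kronecker's theorem
they are roots of unity.

The bundle $\mathcal H\otimes{\mathbb C}$ has a flag of flat subbundles whose
successive quotients are flat line bundles with monodromies $\zeta_j$. It is
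enough to show that $\nabla_\alpha$ is bijective on the sections of each of
them. By Lemma \ref{l4} and the above, these sections are the series
$$
\sum_{k\in\Z^b}a_k\exp\big(2\pi i(k+\omega)\cdot z\big)
$$
with rapidly decreasing coefficients, for some fixed
$\omega\in\Q^b\setminus\Z^b$. The operator $\nabla_\alpha$ multiplies $a_k$ by
$2\pi i(k+\omega)\cdot\alpha$. If $q$ is a common denominator for $\omega$,
then $q(k+\omega)$ is a nonzero integer vector. So
$|(k+\omega)\cdot\alpha|\geq c(1+|k|)^{-r}$ by (3), and $\nabla_\alpha$ is
bijective.
\end{proof}

\section{Proof of the main theorem}

By (3) it suffices to show that $m=0$ under each assumption of Theorem
\ref{t1}. We suppose that $m\geq1$ and reach a contradiction in every case.
We use Fuller's theorem \cite{Fu}: a homeomorphism of a closed manifold with
nonzero Euler characteristic has a periodic point.

\bigskip

\noindent
{\bf Case 1}. $m=1$, or $m=2$ and $M$ is orientable.

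\smallskip

This case covers (a) and (b). The plan is to embed the flow in an action of
$\R^b$ transverse to the fibers. Correcting a lifted vector field by means of
the cohomological equation is an idea used by Forni \cite{Fo} for circle
bundles over $\T^2$.

Give the fibers a smooth family of Riemannian metrics with volume densities
$\mu_z$. Their harmonic projections and Green operators depend smoothly on $z$.
Let $\mathcal V$ be the space of vector fields on $M$ which are tangent to the
fibers and preserve $\mu$, or equivalently preserve each $\mu_z$.

\begin{lemma} \label{l6}
The map $V\mapsto[X,V]$ is a bijection of $\mathcal V$.
\end{lemma}

\begin{proof}
To $V\in\mathcal V$ we assign the section $S(V)$ of $\mathcal H$ formed by its
asymptotic cycles in the fibers:
$$
\langle S(V)(z),[\eta]\rangle=\int_{F_z}\eta(V)\,d\mu_z
$$
for closed 1-forms $\eta$ on $F_z$. The flow preserves the family $\mu_z$ and
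induces the parallel transport in $\mathcal H$. Hence
$S([X,V])=\nabla_\alpha S(V)$. On each fiber, $S$ is an isomorphism from the
vector fields dual to harmonic 1-forms onto $H_1(F_z;\R)$. So $S$ maps
$\mathcal V$ onto the space of smooth sections of $\mathcal H$. In view of
Lemma \ref{l5}, it remains to show that $V\mapsto[X,V]$ is bijective on
$\ker S$.

If $m=1$, the fibers are circles and $\ker S=0$. If $m=2$ and $M$ is oriented,
the $\mu_z$ are given by a smooth family of area forms $\Omega_z$, which is
preserved by the flow. By Poincar\'e duality, $S(V)=0$ exactly when the closed
forms $\iota_V\Omega_z$ are all exact. In that case
$$
\iota_V\Omega_z=dh|_{F_z}\qquad(z\in\T^b)
$$
for a unique real $h\in\mathcal E$. This identifies $\ker S$ with the real
functions in $\mathcal E$, and $[X,V]$ corresponds to $Xh$. We conclude by (4).
\end{proof}

For $1\leq i\leq b$, let $Y_i$ be a vector field on $M$ which projects to
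$\partial/\partial z_i$. For any function $\psi$ on $\T^b$ we have
$$
\int_M(\psi\circ p)\Div_\mu Y_i\,d\mu
=-\int_{\T^b}\frac{\partial\psi}{\partial z_i}\,dz=0 .
$$
Thus $\Div_\mu Y_i\in\mathcal E$. Subtracting from $Y_i$ the fiberwise gradient
of a suitable function, we may assume that $Y_i$ preserves $\mu$. Then
$[X,Y_i]\in\mathcal V$. By Lemma \ref{l6}, after subtracting an element of
$\mathcal V$ from $Y_i$ we have
$$
[X,Y_i]=0 .
$$
Now the vector fields $[Y_i,Y_j]$ and $X-\sum\alpha_iY_i$ belong to
$\mathcal V$ and commute with $X$. By Lemma \ref{l6} again, they vanish.

So the $Y_i$ generate an action $\Phi^v$ of $\R^b$ which covers the
translations of $\T^b$, and $\varphi^t=\Phi^{t\alpha}$. For $k\in\Z^b$ let
$G^k$ be the restriction of $\Phi^k$ to $F$. It induces $R(k)$ on homology.

The action $G$ of $\Z^b$ on $F$ is minimal. Indeed, let $Z\subset F$ be closed,
invariant and nonempty. The union of the sets $\Phi^vZ$, $v\in[0,1]^b$, is
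closed and invariant under the flow, so it is all of $M$; and it meets $F$ in
$Z$. Since $\Z^b$ is abelian, the fixed point set of each $G^k$ is invariant.
Therefore
\begin{equation} \label{e4}
\text{if $G^k$ has a fixed point, then $G^k$ is the identity.}
\end{equation}

\bigskip

\noindent
{\bf Case 1.1}. $\chi(F)\neq0$.

\smallskip

By Fuller's theorem and \eqref{e4}, every $G^k$ has finite order. Then the
group $\{G^k\}$ is finite, and it cannot act minimally on a surface.

\bigskip

\noindent
{\bf Case 1.2}. $\chi(F)=0$.

\smallskip

Here $F$ is the circle or the 2-torus, so $l$ is $1$ or $2$. The characters
$\zeta_j$ are nontrivial by Lemma \ref{l4}, and a group is never the union of
two proper subgroups. So there is $k$ with $\zeta_j(k)\neq1$ for all $j$. The
Lefschetz number of $G^k$ is $\det(I-R(k))\neq0$. By \eqref{e4}, $G^k$ is the
identity, which contradicts $R(k)\neq I$.

\bigskip

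\noindent
{\bf Case 2}. $n\leq3$, and Case 1 does not apply.

\smallskip

Since $X$ is nonsingular, $\chi(M)=0$. For $n\leq2$ this gives $b\geq1$, which
falls under Case 1. So $n=3$ and $b\leq1$.

\bigskip

\noindent
{\bf Case 2.1}. $b=1$.

\smallskip

We argue as in \cite{Fo}, allowing $F$ to be nonorientable. The surface $F$ is
a global cross section, and its return map has no periodic point. By Fuller's
theorem $F$ is the torus or the Klein bottle. For either surface, the Lefschetz
number of the return map is $\det(I-R(k))$, where $k$ is a generator of $\Z$.
It must vanish, so one of the characters $\zeta_j$ is trivial. This contradicts
Lemma \ref{l4}.

\bigskip

\noindent
{\bf Case 2.2}. $b=0$.

\smallskip

A nonorientable closed 3-manifold has $b_3=0$, and then $\chi(M)=0$ gives
$b_1=1+b_2\geq1$. So $M$ is orientable. By \cite{Fo}, \cite{Ko} and \cite{M},
which rely on \cite{T}, a closed orientable 3-manifold with $b_1=0$ carries no
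parameter rigid flow. This completes the proof of Theorem \ref{t1}.

\bigskip

\begin{proof}[Proof of Corollary \ref{c1}]
If an orientable 4-manifold carries a nonsingular flow, then
$0=\chi(M)=2-2b_1+b_2$. So either $b_1\geq2$, and Theorem \ref{t1} (b) applies,
or $b_1=1$ and $b_2=0$.

Next let $M$ be a compact nilmanifold with Lie algebra $\mathfrak g$, carrying
a parameter rigid flow. By (3) and Lemma \ref{l4}, the cup product
$\bigwedge^2H^1(M;\R)\to H^2(M;\R)$ is injective. If $\mathfrak g$ is not
abelian, take $\xi\in\mathfrak g^*$ which vanishes on
$[\mathfrak g,[\mathfrak g,\mathfrak g]]$ but not on
$[\mathfrak g,\mathfrak g]$. Then $d\xi$ is a nonzero element of
$\bigwedge^2(\mathfrak g/[\mathfrak g,\mathfrak g])^*\subset\bigwedge^2H^1(M;\R)$
which is exact on $M$, a contradiction. So $M$ is a torus, $b=n$, and (3) gives
the conjugacy.
\end{proof}

\end{document}
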